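\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{pro}{Proposition}
\newtheorem{teo}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{exa}{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\swt}{swt}
\DeclareMathOperator{\wt}{wt}

\title[Subsystem codes beyond the Singleton bound]{Subsystem quantum codes
beyond the Singleton bound and a sharp replacement for it}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Subsystem codes; Quantum Singleton bound; Additive codes;
Evaluation codes; Bacon-Shor codes}

\begin{document}

\begin{abstract}
Subsystem codes that violate the Singleton bound $k+r\le n-2d+2$ are
constructed, among them a Clifford code $[[6,1,2,3]]_{49}$ and a non-Clifford
code $[[35,1,27,\ge 5]]_2$. This disproves a conjecture made by Klappenecker
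and Sarvepalli in 2007. For Clifford codes, the bound holds over $\F_q$
precisely when $q$ is prime. We prove that every subsystem code satisfies
$k\le (n-2d+2)(1-r/n)$, and we attain this inequality with evaluation codes.
Outside the Clifford class the conjectured bound fails over every alphabet, and
by an unbounded factor: the redundancy $n-k-r$ can be $o(d)$ if, and only if,
$d=o(n)$.
\end{abstract}

\maketitle

\section*{Introduction and preliminaries}

Quantum information can be protected against noise, as Shor and Steane showed
\cite{Shor,Steane}, and the protection has a price. By the quantum Singleton
bound \cite{KL,Rains}, a code of minimum distance $d$ spends at least $2d-2$
qudits on redundancy. Subsystem codes \cite{KLP,Poulin,Bacon} store the
information in one tensor factor of the code space and let the errors act
freely on the other one. This freedom can simplify error recovery
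considerably \cite{AC}, and it is natural to ask whether it can also lower the
redundancy.

Klappenecker and Sarvepalli \cite{KS} conjectured that it cannot. In this paper
we show that it can, both in the class of codes they considered and in general,
and we find a sharp bound that takes the place of the conjectured one. What was
known is collected in Theorem \ref{known}. The new bound is stated in Theorem
\ref{bound} and proved in the appendix.

Let $q\ge 2$ be an integer. A {\it subsystem code} of length $n$ is an isometry
$V:A\otimes B\rightarrow(\mathbb{C}^q)^{\otimes n}$, where $A$ and $B$ are
Hilbert spaces of dimensions $K\ge 2$ and $R\ge 1$. The factor $B$ is called
the gauge subsystem. The {\it minimum distance} of the code is the largest
integer $d$ such that every operator $E$ acting on fewer than $d$ qudits
satisfies
\begin{equation}\label{detect}
V^\dagger E V=I_A\otimes g_E
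\end{equation}
for some operator $g_E$ on $B$. The state of $A$ can then be recovered after
any $\lfloor (d-1)/2\rfloor$ errors \cite{KLP,NP}. We write the parameters as
$((n,K,R,d))_q$ or as $[[n,k,r,d]]_q$, where $k=\log_qK$ and $r=\log_qR$ need
not be integers, and we call
\[
s=n-k-r
\]
the {\it redundancy}. For $1\le d'\le d$, the code is {\it pure to} $d'$ if
$V^\dagger EV=q^{-n}\tr(E)\,I$ for every $E$ acting on fewer than $d'$ qudits.
All codes are pure to $1$, and those which are pure to $d$ are called {\it
pure}.

Most known subsystem codes come from classical codes. Let $q=p^e$, with $p$
prime, and endow $\F_q^{2n}$ with the trace-symplectic form
\[
\langle(\mathbf{a}|\mathbf{b}),(\mathbf{a}'|\mathbf{b}')\rangle
=\mathrm{Tr}_{\F_q/\F_p}(\mathbf{a}\cdot\mathbf{b}'-\mathbf{a}'\cdot\mathbf{b}).
\]
An {\it additive code} is an $\F_p$-subspace $C\subseteq\F_q^{2n}$, and
$C^\perp$ denotes its dual for this form. The weight of
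$(\mathbf{a}|\mathbf{b})$ is the number of positions $i$ with
$(a_i,b_i)\ne(0,0)$, and $\swt$ of a set is the least weight of its nonzero
elements.

\begin{teo}\label{known}
\cite{KS2,AKS,KS} Let $C\subseteq\F_q^{2n}$ be a nonzero additive code, set
$D=C\cap C^\perp$ and assume that $D^\perp\neq C$.
\begin{enumerate}
\item The code $C$ defines an $((n,K,R,d))_q$ subsystem code with
\[
K=\frac{q^n}{\sqrt{|C|\,|D|}},\qquad R=\sqrt{\frac{|C|}{|D|}},\qquad
d=\swt(D^\perp\setminus C).
\]
For $d'\le d$, it is pure to $d'$ if, and only if, $\swt(C)\ge d'$.
\item If $C$ is $\F_q$-linear, or if the subsystem code is pure, then
\begin{equation}\label{conj}
k+r\le n-2d+2,\qquad\text{that is,}\qquad s\ge 2d-2.
\end{equation}
\end{enumerate}
\end{teo}

The codes in Item (1) are the {\it Clifford} subsystem codes, and $C$ and $D$
are their gauge code and their stabilizer. Their redundancy $s=\log_q|D|$ is
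the number of $q$-ary syndrome symbols to be measured. The conjecture in
\cite{KS} says that \eqref{conj} needs neither linearity nor purity. It was
formulated for Clifford codes and supported by numerical evidence, and it
appears again in \cite{Sar} and \cite[Remark 19]{AK}. It is tied to the
following question, which \cite{KS} draws from the work of Poulin
\cite{Poulin}: can a subsystem code use fewer syndrome measurements than an
optimal $[[k+2d-2,k,d]]_q$ stabilizer code with the same $k$ and $d$? As far as
we know, \eqref{conj} has not been decided beyond Theorem \ref{known}. The
recent Singleton-type bounds in \cite{ZMWG} involve the gauge operators
supported on the erased positions, and they give back \eqref{conj} for pure
codes.

The conjecture is false and the question has an affirmative answer. The bound
that does hold is the following one, in which the code is arbitrary.

\begin{teo}\label{bound}
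Consider an $[[n,k,r,d]]_q$ subsystem code which is pure to $d'$. Then
$n>2d-2$ and
\begin{equation}\label{new}
s\ \ge\ 2(d'-1)+\frac{2(d-d')\,k}{n-2d+2}.
\end{equation}
In particular, every subsystem code satisfies
\[
k\le(n-2d+2)\left(1-\frac rn\right).
\]
\end{teo}

Clifford codes are treated in Section \ref{clifford}. Theorem \ref{rs} gives
codes with equality in \eqref{new} for all $d'\le d$. They violate \eqref{conj}
as soon as $d'<d$, so the purity hypothesis in Theorem \ref{known} cannot be
relaxed at all. Theorem \ref{least} shows that the least redundancy of a
Clifford code of distance $d$ over $\F_{p^e}$ is exactly $(2d-2)/e$. Hence the
conjecture is true for prime fields and false for all the other ones.

Section \ref{general} deals with arbitrary subsystem codes, for which
\eqref{conj} fails over every alphabet, qubits included. For fixed $q$,
Theorems \ref{upper} and \ref{lower} show that the redundancy can be $o(d)$
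exactly when $d=o(n)$. We do not determine its precise order in that range (see
Remark \ref{gap}). Section \ref{examples} lists short codes of both kinds.

\section{Subsystem codes of small redundancy: the Clifford case}
\label{clifford}

In this section we construct additive gauge codes which are not linear over
$\F_q$, and we show that their redundancy is as small as possible.

\subsection{Enlargement of the alphabet and evaluation codes}

Let $q=q_1q_2$, where $q_1,q_2>1$ are powers of the same prime $p$. Given
$(a,b)\in\F_q^2$, expand $a$ in a basis of $\F_q$ over $\F_p$ and $b$ in the
trace-dual basis. This identifies $\F_q^2$, with its trace-symplectic form,
with an orthogonal sum of $\log_pq$ copies of $\F_p^2$. Doing the same for
$q_1$ and $q_2$, and at each position, we get an orthogonal decomposition
\begin{equation}\label{split}
\F_q^{2n}\cong\F_{q_1}^{2n}\oplus\F_{q_2}^{2n}
\end{equation}
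of $\F_p$-spaces, in which the support of a vector is the union of the supports
of its two components.

Our construction is simple. The information is kept in the first summand, and
the second one contributes only to the gauge subsystem, which needs no
protection.

\begin{pro}\label{enlarge}
Let $C_1\subseteq\F_{q_1}^{2n}$ be the gauge code of an
$((n,K,R_1,d))_{q_1}$ Clifford code with stabilizer $D_1$, and let
$S\subseteq\F_{q_2}^{2n}$ be an additive code with $S\subseteq S^\perp$. Then
$C=C_1\oplus S^\perp$ defines a Clifford code with stabilizer $D_1\oplus S$ and
parameters $((n,K,R_1q_2^n/|S|,d))_q$. Moreover,
$\swt(C)=\min\{\swt(C_1),\swt(S^\perp)\}$.
\end{pro}

\begin{proof}
By \eqref{split} we have $C^\perp=C_1^\perp\oplus S$, so that
$D=C\cap C^\perp=D_1\oplus S$. The dimensions follow from Theorem \ref{known}
and the equality $|S|\,|S^\perp|=q_2^{2n}$. The set $D^\perp\setminus C$
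consists of the pairs $(\mathbf{v}_1,\mathbf{v}_2)$ with
$\mathbf{v}_1\in D_1^\perp\setminus C_1$ and $\mathbf{v}_2\in S^\perp$. The
weight of a pair is at least that of each component, with equality when the
other component is zero. This gives both the distance and the value of
$\swt(C)$.
\end{proof}

We will take both ingredients from the usual chain of quantum Reed-Solomon
codes (see \cite{GBR}, for instance), which we recall. Let $x_1,\ldots,x_n$ be
distinct elements of a finite field $\F_Q$ and set
$u_i=\prod_{j\ne i}(x_i-x_j)^{-1}$. For $0\le t\le n$, let
$S_t(Q)\subseteq\F_Q^{2n}$ be the set of vectors
\[
\big(f(x_1),\ldots,f(x_n)\,\big|\,u_1g(x_1),\ldots,u_ng(x_n)\big),
\]
where $f$ and $g$ run over the polynomials over $\F_Q$ of degree less than $t$.

\begin{pro}\label{chain}
One has $|S_t(Q)|=Q^{2t}$ and $S_t(Q)^\perp=S_{n-t}(Q)$. If $t\ge1$, then
$\swt(S_t(Q))=n-t+1$.
\end{pro}

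\begin{proof}
A nonzero polynomial of degree less than $t$ vanishes at no more than $t-1$ of
the points $x_i$, and this number is attained. This gives the size and the
weight. By Lagrange interpolation, $\sum_iu_ih(x_i)$ is the coefficient of
degree $n-1$ of $h$ whenever $\deg h\le n-1$. The product of a polynomial of
degree less than $t$ and one of degree less than $n-t$ has degree at most
$n-2$. Hence $S_{n-t}(Q)\subseteq S_t(Q)^\perp$, and both spaces have the same
size.
\end{proof}

\subsection{Results on Clifford subsystem codes}

The next result shows that Theorem \ref{bound} is sharp.

\begin{teo}\label{rs}
Let $q=q_1q_2$ be as above, and let $d\ge2$, $1\le d'\le d$ and
$2d-2<n\le\min\{q_1,q_2\}$. Then there is a Clifford subsystem code with
parameters
\[
((n,\ q_1^{\,n-2d+2},\ q_2^{\,n-2d'+2},\ d))_q
\]
which is pure to $d'$. It satisfies \eqref{new} with equality, and it violates
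\eqref{conj} whenever $d'<d$.
\end{teo}

\begin{proof}
Set $t=d-1$, $t'=d'-1$, $C_1=S_t(q_1)$ and $S=S_{t'}(q_2)$. Since $2t<n$,
Proposition \ref{chain} shows that $C_1$ and $S$ are contained in their duals,
that $\swt(C_1^\perp)=d$ and $\swt(S^\perp)=d'$, and that
$\swt(C_1)=n-t+1>d$. Thus $C_1$ defines an $((n,q_1^{n-2t},1,d))_{q_1}$ code,
and Proposition \ref{enlarge} yields the stated parameters and purity. Writing
$\lambda=\log_qq_1$, we have $k=\lambda(n-2t)$ and
\[
s=2\lambda t+2(1-\lambda)t'=2t'+2\lambda(t-t').
\]
This is the right-hand side of \eqref{new}. It is less than $2t$ when $t'<t$,
because $\lambda<1$.
\end{proof}

Theorem \ref{rs} answers the question in the introduction. Given integers
$k\ge1$ and $d,e\ge2$, take $n=ek+2d-2$, a prime power $q_1\ge n$, $q=q_1^e$
and $d'=1$. The resulting code encodes $k$ qudits with distance $d$ and has
redundancy $(2d-2)/e$. So its syndrome is $e$ times shorter than that of an
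optimal $[[k+2d-2,k,d]]_q$ stabilizer code.

We now determine how far the redundancy of a Clifford code can drop over a
given field.

\begin{teo}\label{least}
Let $q=p^e$, with $p$ prime, and let $d\ge2$. The least redundancy of a
Clifford subsystem code over $\F_q$ with minimum distance $d$ is $(2d-2)/e$.
Therefore all these codes satisfy \eqref{conj} if, and only if, $q$ is prime.
\end{teo}

\begin{proof}
Let $C$ and $D$ be as in Theorem \ref{known} and set $N=C^\perp$. Dimensions
are taken over $\F_p$. For a set of positions $J$, let $\pi_J$ be the
projection onto $J$ and let $N_J=N\cap\ker\pi_J$.

Suppose that $|J|<d$. Inside the space of vectors supported on $J$, the duals
of $\pi_J(D)$ and $\pi_J(N)$ consist of the vectors that lie in $D^\perp$ and
in $C$, respectively. These two sets coincide because
$\swt(D^\perp\setminus C)=d$. Hence $\pi_J(N)=\pi_J(D)$ and $N=N_J+D$. The form
is not identically zero on $N$, since otherwise $N=D$ and $D^\perp=C$. As $D$
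is orthogonal to $N$, the form is not identically zero on $N_J$ either. It is a
sum of alternating forms, one for each position, so there is $i\notin J$ with
$\dim\pi_{\{i\}}(N_J)\ge2$. For this $i$,
\[
\dim\pi_{J\cup\{i\}}(N)=\dim\pi_J(N)+\dim\pi_{\{i\}}(N_J)\ge\dim\pi_J(N)+2.
\]
Starting from the empty set, we reach a set $J$ with $|J|=d-1$ and
$\dim\pi_J(N)\ge2d-2$. Since $\pi_J(N)=\pi_J(D)$, we get $es=\dim D\ge2d-2$.

For the converse, consider the Bacon-Shor code over $\F_p$ \cite{Bacon,KS},
which is a Clifford code with parameters $[[d^2,1,(d-1)^2,d]]_p$. Its
stabilizer has $p^{2d-2}$ elements, which settles the case $e=1$. For $e>1$,
apply Proposition \ref{enlarge} to it, with $q_1=p$ and $S=\{0\}$. The
stabilizer keeps its size, so $s=(2d-2)/e$.
\end{proof}

The following small example can be checked by hand.

\begin{exa}\label{four}
Take $q_1=q_2=2$ and $n=4$. The vectors $(1111|0000)$ and $(0000|1111)$ span a
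code $C_1\subseteq C_1^\perp$ that defines a $((4,4,1,2))_2$ code. With
$S=\{0\}$, Proposition \ref{enlarge} gives an additive code
$C\subseteq\F_4^8$ with $|C|=4^5$ and $|D|=4$. The corresponding subsystem code
has parameters $[[4,1,2,2]]_4$. Here $k+r=3$, whereas $n-2d+2=2$.
\end{exa}

\section{Subsystem codes of small redundancy: the general case}
\label{general}

The codes above need a qudit that splits into two factors. We now leave the
Clifford class and allow any integer $q\ge2$.

Set $\omega=\exp(2\pi\sqrt{-1}/q)$, and let $X|x\rangle=|x+1\rangle$ and
$Z|x\rangle=\omega^x|x\rangle$ for $x\in\Z_q$, so that $ZX=\omega XZ$. In this
section, a {\it Pauli operator} is a tensor product of $n$ operators of the
form $X^aZ^b$. Its support is the set of positions where the factor is not the
identity, and its weight $\wt$ is the size of its support. The Pauli operators
form an orthogonal basis of the space of all operators, and it suffices to
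check \eqref{detect} for those of weight less than $d$.

\subsection{Codes from separated sets}

The Bacon-Shor code is decoded by a majority vote among its rows and another
one among its columns \cite{Bacon,AC}, and its code space consists of the
states in which both votes are unanimous. We are going to admit all the states
in which both votes are won by a large enough margin. A majority rule also
underlies the nonadditive codes of distance two in \cite{SSW}, and sums of
Bacon-Shor syndrome spaces that lie far from one another are used in \cite{DKV}
to carry classical information. In our case the syndrome spaces may be
adjacent, and the syndrome becomes part of the gauge subsystem.

Let $\one=(1,\ldots,1)$ and $d\ge1$. We say that a nonempty set
$U\subseteq\Z_q^m$ is {\it $d$-separated} if its $q$ translates $U+c\one$,
$c\in\Z_q$, are at Hamming distance at least $d$ from one another. Their union
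is denoted by $\widetilde U$, and its density is
$\alpha(U)=q^{1-m}|U|$.

\begin{pro}\label{grid}
Let $U_1\subseteq\Z_q^{m_1}$ and $U_2\subseteq\Z_q^{m_2}$ be $d$-separated
sets. Then there is a subsystem code of length $n=m_1m_2$, with $k=1$ and
minimum distance at least $d$, whose redundancy is given by
$q^{-s}=\alpha(U_1)\,\alpha(U_2)$.
\end{pro}

\begin{proof}
Arrange the qudits in $m_1$ rows and $m_2$ columns. Let $\mathcal Z_i$ be the
product of the operators $Z$ along row $i$, and let $\mathcal X_j$ be the
product of the operators $X$ along column $j$. A row and a column share one
qudit, so $\mathcal Z_i\mathcal X_j=\omega\mathcal X_j\mathcal Z_i$ for all $i$
and $j$. For $z\in\Z_q^{m_1}$, let $P_z$ be the projector onto the space where
$\mathcal Z_i=\omega^{z_i}$ for every $i$. Define $Q_x$, for
$x\in\Z_q^{m_2}$, in the same way from the $\mathcal X_j$. Then
\begin{equation}\label{shift}
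\mathcal X_jP_z\mathcal X_j^\dagger=P_{z+\one},\qquad
\mathcal Z_iQ_x\mathcal Z_i^\dagger=Q_{x-\one}.
\end{equation}
For $l=1,2$, let $f_l:\widetilde U_l\rightarrow\Z_q$ take the value $c$ on
$U_l+c\one$, and set
\begin{align*}
\Pi_1&=\sum_{z\in\widetilde U_1}P_z,&
F_1&=\sum_{z\in\widetilde U_1}\omega^{f_1(z)-z_1}P_z,\\
\Pi_2&=\sum_{x\in\widetilde U_2}Q_x,&
F_2&=\sum_{x\in\widetilde U_2}\omega^{f_2(x)-x_1}Q_x.
\end{align*}
The ranges of summation and the coefficients are invariant under adding $\one$.
By \eqref{shift}, these four operators commute with every $\mathcal Z_i$ and
every $\mathcal X_j$, and therefore with one another. In particular,
$\Pi=\Pi_1\Pi_2$ is an orthogonal projector. Its image will be our code space.

Consider the operators
\[
\overline Z=\mathcal Z_1F_1=\sum_{z\in\widetilde U_1}\omega^{f_1(z)}P_z,
\qquad
\overline X=\mathcal X_1F_2=\sum_{x\in\widetilde U_2}\omega^{f_2(x)}Q_x.
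\]
They commute with $\Pi_1$ and $\Pi_2$, and
$\overline Z\,\overline X=\omega\overline X\,\overline Z$. On the image of
$\Pi$ they are unitary and their $q$-th powers are the identity. Let $B$ be the
subspace of that image fixed by $\overline Z$, let $A=\mathbb C^q$, and define
$V(|c\rangle\otimes v)=\overline X^{\,c}v$. Since $\overline X^{\,c}$ maps $B$
onto the eigenspace of $\overline Z$ for $\omega^c$ in that image, $V$ is an
isometry onto the image of $\Pi$. It satisfies
$V^\dagger\overline XV=X\otimes I$ and $V^\dagger\overline ZV=Z\otimes I$.

Let us compute the dimension. The projector $\Pi_1$ is diagonal in the
computational basis and has trace $\alpha(U_1)q^n$. The projector $\Pi_2$ has
trace $\alpha(U_2)q^n$ and is a linear combination of products of the
$\mathcal X_j$. All these products but the identity have zero diagonal, so
every diagonal entry of $\Pi_2$ equals $\alpha(U_2)$. Thus
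$KR=\tr\Pi=\alpha(U_1)\alpha(U_2)q^n$.

Finally, let $E$ be a Pauli operator of weight less than $d$. It meets fewer
than $d$ rows, so there is $y\in\Z_q^{m_1}$, of Hamming weight less than $d$,
such that $EP_zE^\dagger=P_{z+y}$ for all $z$. Hence
\[
\Pi_1E\Pi_1=\sum_{z\,:\ z,\,z+y\in\widetilde U_1}P_{z+y}EP_z .
\]
In every term $f_1(z+y)=f_1(z)$, because $U_1$ is $d$-separated. It follows
that $\Pi_1E\Pi_1$ commutes with $\overline Z$, and then so does $\Pi E\Pi$.
The same argument with the columns shows that $\Pi E\Pi$ commutes with
$\overline X$. Consequently $V^\dagger EV$ commutes with $Z\otimes I$ and
$X\otimes I$. As $X$ and $Z$ generate all the operators on $A$, we obtain
\eqref{detect}.
\end{proof}

\begin{exa}\label{eight}
Let $q=2$ and $d=2$. The set $U_1=\{00\}$ and the set $U_2$ of the five words
of length $4$ and weight at most $1$ are $2$-separated, with $\alpha(U_1)=1/2$
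and $\alpha(U_2)=5/8$. We obtain an $((8,2,40,\ge2))_2$ code. It has $KR=80$,
while \eqref{conj} would allow at most $64$.
\end{exa}

When the words are long, almost every vote is won by a wide margin. From now on
we write $\gamma=2q^5$.

\begin{pro}\label{vote}
Let $d\ge1$ and $m\ge\gamma d^2$. Then there is a subsystem code of length
$m^2$ with $k=1$, minimum distance at least $d$ and redundancy
$s\le2d\sqrt{\gamma/m}$.
\end{pro}

\begin{proof}
For $u\in\Z_q^m$, let $N_c(u)$ be the number of coordinates equal to $c$, and
set
\[
U=\{u\in\Z_q^m\;|\;N_0(u)\ge N_c(u)+d\ \text{ for all } c\ne0\}.
\]
For $c\neq0$, the function $N_0-N_c$ is at least $d$ on $U$ and at most $-d$ on
$U+c\one$. It changes by at most $2$ when one coordinate is altered, so $U$ is
$d$-separated.

If $u\notin\widetilde U$, then $|N_a(u)-N_b(u)|<d$ for some $a\ne b$. Fix
$a\neq b$ and choose $u$ uniformly at random. Given $T=N_a+N_b$, the difference
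$N_a-N_b$ is a sum of $T$ independent uniform signs, so it takes any given
value with probability at most
$2^{-T}\binom{T}{\lfloor T/2\rfloor}\le(T+1)^{-1/2}$. The variable $T$ is
binomial with parameters $m$ and $2/q$, whence
\[
\mathbb E\,(T+1)^{-1}=\frac{q\left(1-(1-2/q)^{m+1}\right)}{2(m+1)}
\le\frac q{2m}.
\]
The Cauchy-Schwarz inequality and the union bound now give
\[
1-\alpha(U)\le\binom q2(2d-1)\sqrt{\frac q{2m}}
\le\frac d2\sqrt{\frac\gamma m}=:\varepsilon\le\frac12 .
\]
Proposition \ref{grid}, with $U_1=U_2=U$, provides a code whose redundancy is
$-2\log_q\alpha(U)\le-2\log_2(1-\varepsilon)\le4\varepsilon$.
\end{proof}

\begin{rem}
For $q=2$ and $m\ge256d^2$, Proposition \ref{vote} gives $s\le1$. Condition
\eqref{detect} is preserved when $B$ is replaced with a subspace, so we may take
$R=2^{n-2}$, where $n=m^2$. Hence a qubit can be encoded unitarily, with any
prescribed distance, using a single pure ancilla. The other $n-2$ qubits may be
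maximally mixed. Encodings with maximally mixed ancillas were given in
\cite{KBN} for particular sets of errors.
\end{rem}

\subsection{Results on general subsystem codes}

Proposition \ref{vote} requires a length of order $d^4$ or more. Concatenation
extends the saving to all lengths that are large in comparison with $d$.

\begin{teo}\label{upper}
For every $q\ge2$ there is a constant $c_q$ with the following property. If
$d\ge2$ and $n\ge16\gamma^2d$, then there is a subsystem code of length $n$,
with $k\ge1$ and minimum distance at least $d$, such that
\[
s\le c_q\,d\left(n^{-1/4}+(d/n)^{1/3}\right).
\]
\end{teo}

\begin{proof}
Appending a qudit to a code and to its gauge subsystem preserves $k$, $s$ and
\eqref{detect}. It is therefore enough to find a code of length at most $n$.
If $n\ge\gamma^2d^4$, we use Proposition \ref{vote} with
$m=\lfloor\sqrt n\rfloor\ge\sqrt n/2$ and get
$s\le2\sqrt{2\gamma}\,d\,n^{-1/4}$.

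Assume now that $n<\gamma^2d^4$, and set
\[
y=\left(\frac{n}{16\gamma^2d}\right)^{1/3},\qquad d_0=\lfloor y\rfloor,
\qquad M=\lceil d/d_0\rceil .
\]
We have $1\le y<d$, so $d_0\ge y/2$ and $M\le2d/d_0$. Our inner code
$V_0:\mathbb C^q\otimes B_0\rightarrow(\mathbb C^q)^{\otimes\gamma^2d_0^4}$ is
the one given by Proposition \ref{vote} for the distance $d_0$ and
$m=\gamma d_0^2$. Its redundancy is at most $2$.

The outer code comes from the usual Gilbert-Varshamov argument \cite{CRSS}. For
a prime $p$, choose uniformly a subspace $S\subseteq\F_p^{16M}$ of dimension
$7M$ with $S\subseteq S^\perp$. The symplectic group is transitive on nonzero
vectors, so each of them belongs to $S^\perp$ with probability
$(p^{9M}-1)/(p^{16M}-1)<p^{-7M}$. The number of vectors of weight at most $M$
does not exceed $\binom{8M}{M}p^{2M}<2^{5M}p^{2M}\le p^{7M}$. Thus some $S$ has
$\swt(S^\perp)>M$, and it defines an $((8M,p^M,1,\ge M))_p$ code. Take the
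tensor product of these codes, position by position, over the prime factors of
$q$ counted with multiplicity. The result is an $((8M,q^M,1,\ge M))_q$ code
$V_1:A\rightarrow(\mathbb C^q)^{\otimes8M}$.

Let $B=B_0^{\otimes8M}$ and encode each output qudit of $V_1$ with $V_0$, that
is, set $V=V_0^{\otimes8M}(V_1\otimes I_B)$. Let $E=\bigotimes_jE_j$ be a Pauli
operator of weight less than $d\le d_0M$, where $E_j$ acts on the $j$-th inner
block. Fewer than $M$ blocks satisfy $\wt(E_j)\ge d_0$, and for the other ones
$V_0^\dagger E_jV_0$ acts on $B_0$ only. Therefore
$\bigotimes_jV_0^\dagger E_jV_0$ is a sum of operators $F\otimes g$, where $F$
acts on fewer than $M$ outer qudits and $g$ acts on $B$. Each
$V_1^\dagger FV_1$ is a scalar, which proves \eqref{detect} for $V$.

The length of $V$ is $8M\gamma^2d_0^4\le16\gamma^2d\,d_0^3\le n$, and $k=M$.
Its redundancy is that of $V_1$ plus $8M$ times that of $V_0$, so
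\[
s\le7M+16M\le\frac{92\,d}{y}=92\,(16\gamma^2)^{1/3}\,d\,(d/n)^{1/3}.\qedhere
\]
\end{proof}

For $k=1$ and large $n$, Theorem \ref{bound} only gives a redundancy of order
$d/n$. When $q$ is fixed, much more is true. Our proof uses quantum weight
enumerators \cite{SL,Rains2} and the polynomial method \cite{AL}, applied to
the code projector and to a logical operator.

\begin{teo}\label{lower}
The redundancy of an $[[n,k,r,d]]_q$ subsystem code with $d\ge2$ satisfies
\[
q^{s}\ \ge\ \cosh^2\left((d-1)\sqrt{d/n}\right).
\]
\end{teo}

\begin{proof}
For a unitary $W$ on $A$, set $O_W=V(W\otimes I_B)V^\dagger$ and
\[
\mu_W(x)=\frac1{q^nKR}\sum_{\wt(F)=x}\left|\tr(F^\dagger O_W)\right|^2,
\qquad0\le x\le n,
\]
where $F$ runs over the Pauli operators. Since $\tr(O_W^\dagger O_W)=KR$, this
is a probability distribution. For $W=I$ we have $\mu_I(0)=KR/q^n=q^{-s}$.

We claim that the moments of $\mu_W$ of order less than $d$ do not depend on
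$W$. Let $J$ be a set of $j<d$ positions. For a Pauli operator $E$ with support
in $J$, Equality \eqref{detect} gives
\[
\tr(O_W^\dagger EO_WE^\dagger)=\tr(W^\dagger W)\tr(g_Eg_E^\dagger)
=K\tr(g_Eg_E^\dagger),
\]
which is independent of $W$. The average of $EFE^\dagger$ over these $q^{2j}$
operators $E$ equals $F$ if the support of $F$ avoids $J$, and it is zero
otherwise. Hence the average of the left-hand side is
$q^{-n}\sum_F|\tr(F^\dagger O_W)|^2$, where the sum is over the $F$ whose
support avoids $J$. Adding over all the sets $J$ of size $j$, we see that
$\sum_x\binom{n-x}{j}\mu_W(x)$ is independent of $W$. The polynomials
$\binom{n-x}{j}$, $0\le j<d$, span those of degree less than $d$, and the claim
follows.

As $K\ge2$, we can choose $W$ with $\tr W=0$. If $\wt(F)<d$, then
$\tr(F^\dagger O_W)=\tr(W)\tr(g_F^\dagger)=0$, so $\mu_W$ is supported on
$[d,n]$. Theorem \ref{bound} gives $n>d$, and we may define
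\[
\Phi(x)=1+T_{d-1}\left(\frac{n+d-2x}{n-d}\right),
\]
where $T_{d-1}$ is the Chebyshev polynomial of degree $d-1$. The argument of
$T_{d-1}$ lies in $[-1,1]$ for $d\le x\le n$, and it exceeds $1$ for $x<d$.
Thus $\Phi\ge0$ on $[0,n]$ and $\Phi\le2$ on $[d,n]$, and we deduce that
\[
q^{-s}\Phi(0)\le\sum_x\Phi(x)\mu_I(x)=\sum_x\Phi(x)\mu_W(x)\le2 .
\]
Define $\theta$ by $\tanh\theta=\sqrt{d/n}$. Then $(n+d)/(n-d)=\cosh2\theta$,
so $\Phi(0)=2\cosh^2((d-1)\theta)$. Since $\theta\ge\sqrt{d/n}$, the proof is
complete.
\end{proof}

Together, the last two results say when the conjectured bound fails by an
unbounded factor. Denote by $\sigma_q(n,d)$ the least redundancy of a subsystem
code of length $n$ and minimum distance at least $d$, with the value $+\infty$
if there is no such code.

\begin{teo}\label{iff}
Fix $q\ge2$. Along any sequence of pairs $(n,d)$ with $d\ge2$, the ratio
$\sigma_q(n,d)/d$ tends to $0$ if, and only if, $d/n$ tends to $0$.
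\end{teo}

\begin{proof}
If $d/n\to0$, then $n\to\infty$ and Theorem \ref{upper} applies. Conversely,
Theorem \ref{lower} and the inequality $\cosh(jx)\ge(\cosh x)^j$, valid for
integers $j\ge1$, give
\[
\sigma_q(n,d)\ge2(d-1)\log_q\cosh\sqrt{d/n}\ge d\log_q\cosh\sqrt{d/n}.\qedhere
\]
\end{proof}

\begin{rem}\label{gap}
For $d\ge2$ and $n^{1/3}\le d\le n/(16\gamma^2)$, our results place
$\sigma_q(n,d)/d$ between two constant multiples of $(d/n)^{1/2}$ and
$(d/n)^{1/3}$. We have not been able to close the gap between these exponents.
\end{rem}

\section{Some codes beyond the Singleton bound}
\label{examples}

\subsection{Clifford codes}

Table \ref{t1} shows Clifford codes for which $k$ and $r$ are integers. The
first row is Example \ref{four} and the remaining ones come from Theorem
\ref{rs}. Each code is pure to $d'$ and has equality in \eqref{new}. So no
subsystem code, Clifford or not, which has the same $n$, $k$ and $d$ and is
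pure to $d'$ can have smaller redundancy. The last column is the least
redundancy allowed by \eqref{conj}.

\begin{table}[ht]
\centering
\begin{tabular}{||c|c|c|c|c|c||}
\hline\hline
Parameters & $q_1$ & $q_2$ & $d'$ & $s$ & $2d-2$\\
\hline\hline
$[[4,1,2,2]]_{4}$ & 2 & 2 & 1 & 1 & 2\\ \hline
$[[6,1,3,3]]_{49}$ & 7 & 7 & 1 & 2 & 4\\ \hline
$[[6,1,2,3]]_{49}$ & 7 & 7 & 2 & 3 & 4\\ \hline
$[[8,2,4,3]]_{64}$ & 8 & 8 & 1 & 2 & 4\\ \hline
$[[8,1,2,4]]_{64}$ & 8 & 8 & 3 & 5 & 6\\ \hline
$[[9,1,6,4]]_{729}$ & 9 & 81 & 1 & 2 & 6\\
\hline\hline
\end{tabular}
\medskip
\caption{Clifford subsystem codes attaining the bound in Theorem \ref{bound}}
\label{t1}
\end{table}

\subsection{Binary codes}

If $m-d$ is even and nonnegative, the binary words of length $m$ and weight at
most $(m-d)/2$ form a $d$-separated set $U$ with
\[
\alpha(U)=2^{1-m}\sum_{j\le(m-d)/2}\binom mj .
\]
For $m_1=d$ and $m_2=d+2$, Proposition \ref{grid} then gives a code of length
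$d(d+2)$ and redundancy $2d-\log_2(d+3)$, which violates \eqref{conj} for every
$d\ge2$. Table \ref{t2} lists some codes obtained from these sets. All of them
encode one qubit, and the non-integer values of $s$ are rounded. The last two
rows have parameters $[[35,1,27,\ge5]]_2$ and $[[49,1,42,\ge5]]_2$. By Theorem
\ref{known}, no Clifford code has the parameters of any row of this table.

\begin{table}[ht]
\centering
\begin{tabular}{||c|c|c|c|c|c|c||}
\hline\hline
$d$ & $m_1\times m_2$ & $n$ & $\alpha(U_1)$ & $\alpha(U_2)$ & $s$ & $2d-2$\\
\hline\hline
2 & $2\times4$ & 8 & $1/2$ & $5/8$ & 1.68 & 2\\ \hline
2 & $8\times8$ & 64 & $93/128$ & $93/128$ & 0.92 & 2\\ \hline
3 & $3\times5$ & 15 & $1/4$ & $3/8$ & 3.42 & 4\\ \hline
3 & $9\times9$ & 81 & $65/128$ & $65/128$ & 1.96 & 4\\ \hline
5 & $5\times7$ & 35 & $1/16$ & $1/8$ & 7 & 8\\ \hline
5 & $7\times7$ & 49 & $1/8$ & $1/8$ & 6 & 8\\
\hline\hline
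\end{tabular}
\medskip
\caption{Binary subsystem codes with minimum distance at least $d$}
\label{t2}
\end{table}

\section*{Appendix}

Here we prove Theorem \ref{bound}. We work with entropies averaged over sets of
positions, as in the proofs of Singleton bounds in \cite{GHW}. The entropic
approach to these bounds goes back to \cite{CC}.

Set $t=d-1$ and $t'=d'-1$. Take reference systems $L$ and $G$ of dimensions $K$
and $R$, and consider the pure state
\[
|\psi\rangle=\frac1{\sqrt{KR}}\sum_{a,b}|a\rangle_L\otimes|b\rangle_G\otimes
V(|a\rangle\otimes|b\rangle),
\]
where $|a\rangle$ and $|b\rangle$ run over orthonormal bases. We write $H$ for
the von Neumann entropy, in base $q$, of a marginal of $\psi$. For instance, if
$J$ is a set of positions, $H(LJ)$ is the entropy of $L$ together with the
qudits in $J$. The complement of $J$ is denoted by $J^c$. As $\psi$ is pure,
complementary marginals have the same entropy.

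For operators $M$ on $L$, $M'$ on $G$ and $E$ on the qudits in $J$, one has
\begin{equation}\label{corr}
\langle\psi|M\otimes M'\otimes E|\psi\rangle
=\frac1{KR}\tr\left((M\otimes M')^{\mathsf T}\,V^\dagger EV\right).
\end{equation}
When $|J|\le t$, Equality \eqref{detect} shows that this number is
$K^{-1}\tr(M)\,\langle\psi|I\otimes M'\otimes E|\psi\rangle$. In other words,
the marginal on $LGJ$ is the tensor product of the maximally mixed state on $L$
and the marginal on $GJ$. So $H(LJ)=H(J)+k$ and $H(LGJ)=H(GJ)+k$. Passing to
complements in the second equality, we obtain
\begin{equation}\label{ends}
H(LJ)=H(J)+k,\qquad H(LJ^c)=H(J^c)-k\qquad\text{for }|J|\le t.
\end{equation}
When $|J|\le t'$, purity to $d'$ and \eqref{corr} show that the marginal on
$GJ$ is maximally mixed. Hence
\begin{equation}\label{pure}
H(LJ^c)=H(GJ)=r+|J|\qquad\text{for }|J|\le t'.
\end{equation}

If $n\le2t$, there is a set $J$ such that both $J$ and $J^c$ have at most $t$
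elements. Then \eqref{ends} gives $H(J)+k=H(LJ)=H(J)-k$, which is impossible
because $K\ge2$. Thus $n>2t$.

For $0\le j\le n$, let $a_j$ and $b_j$ be the averages of $H(J)$ and $H(LJ)$
over the sets $J$ of size $j$. We have $a_0=0$, and subadditivity gives
$a_{j+1}\le a_j+1$. For distinct positions $i,i'\notin J$, strong subadditivity
\cite{LR} states that
\[
H(LJi)+H(LJi')\ge H(LJ)+H(LJii').
\]
Averaging over $J$, $i$ and $i'$, we get $2b_{j+1}\ge b_j+b_{j+2}$, so the
increments of the sequence $(b_j)$ do not increase. In addition, \eqref{ends}
and \eqref{pure} give
\[
b_t=a_t+k,\qquad b_{n-t}=a_{n-t}-k\le n-t-k,\qquad b_{n-t'}=r+t'.
\]
The mean increment of $(b_j)$ between $t$ and $n-t$ is therefore
\[
\frac{b_{n-t}-b_t}{n-2t}=\frac{a_{n-t}-a_t-2k}{n-2t}\le1-\frac{2k}{n-2t},
\]
and none of the $t-t'$ increments between $n-t$ and $n-t'$ can be larger.
Consequently
\[
r+t'=b_{n-t'}\le(n-t-k)+(t-t')\left(1-\frac{2k}{n-2t}\right),
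\]
which can be rewritten as
\[
n-k-r\ge2t'+\frac{2(t-t')k}{n-2t}.
\]
This is \eqref{new}. Every code is pure to $1$, and for $t'=0$ the inequality
reads $n-r\ge kn/(n-2t)$. This gives the last assertion of Theorem \ref{bound}
and finishes the proof.

\begin{rem}
For $r=0$, Theorem \ref{bound} is the ordinary quantum Singleton bound, and for
$d'=d$ it is Inequality \eqref{conj} for pure codes. It also shows that
$k=n-2d+2$ forces $r=0$, which was proved for Clifford codes in \cite{AKS}.
\end{rem}

\end{document}
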